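\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\rl}{{\mathbb{R}}}
\newcommand{\cx}{{\mathbb{C}}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[Hulls of codimension one without analytic structure]{Polynomial hulls of codimension one without analytic structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We divide $\cx^n$, $n\ge 2$, into two Runge domains whose common boundary is exhausted by polynomially convex
compact sets with no analytic discs, no nontrivial Gleason parts and no nonzero bounded point derivations.
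It follows that a nonzero cohomology class of a compact set in $\cx^n$ forces analytic structure in
its hull only in degree $2n-1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is analytic structure in those polynomially convex hulls which are nontrivial for
topological reasons. The starting point is a theorem of Browder~\cite{Br}: a polynomially convex
compact set $Y\subset\cx^n$ satisfies
\begin{equation}\label{e.browder}
\check H^d(Y,\cx)=0,\qquad d\ge n .
\end{equation}
Thus, if a compact set $K\subset \cx^n$ has $\check H^d(K,\cx)\ne 0$ for some $d\ge n$, then its polynomially
convex hull $\widehat K$ is larger than $K$. In fact $\check H^{d+1}(\widehat K,K;\cx)\neq0$, so the hull has topological
dimension at least $d+1$. One would like to explain this by the maximum principle, that is, to find analytic
discs in $\widehat K$. For $d=2n-1$ this is immediate: $K$ separates $\cx^n$, and $\widehat K$ has interior points.
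We show that in every other degree such discs need not exist. The essential case is $d=2n-2$, where the hull
has codimension at most one. In $\cx^2$ this is the case of two-dimensional cycles.

Under regularity assumptions the discs have been found by many authors. Alexander~\cite{Al} proved that
the hull of a closed totally real $n$-manifold in $\cx^n$ contains one. Bedford--Gaveau~\cite{BG} and
Bedford--Klingenberg~\cite{BK} filled generic smooth two-spheres in strictly pseudoconvex boundaries in $\cx^2$ by discs,
and Shcherbina~\cite{Sh} did so for continuous graphs. By the work of Shcherbina~\cite{Sh} and
Chirka~\cite{Ch}, a real hypersurface in $\cx^n$ which is a continuous graph and is pseudoconvex from both sides is
foliated by complex hypersurfaces. Recently Nemirovski, Reppekus and Shcherbina~\cite{NRS} proved that
if $\Omega\subset\cx^2$ is a pseudoconvex domain which near each boundary point is the subgraph of a continuous function,
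and $\widehat K\subset\overline\Omega$, then $(\widehat K\cap\partial\Omega)\setminus K$ is a union of analytic discs.

In the opposite direction, nontrivial hulls without analytic discs were constructed by Stolzenberg~\cite{S1} and
Wermer~\cite{We}. Their examples have topological dimension at most two. Duval and Levenberg~\cite{DL} found such
hulls of positive Lebesgue measure. Izzo, Samuelsson Kalm and Wold~\cite{ISW} and Izzo and Stout~\cite{IS} obtained them
as hulls of smooth surfaces in $\cx^3$, where \eqref{e.browder} imposes no condition; see also~\cite{I1}.
Cole, Ghosh and Izzo~\cite{CGI} gave a nontrivial hull in $\cx^3$ which lacks even the weak
forms of analyticity that appear in the following definition. The terms used in it are recalled in Section~\ref{s.back}.

\begin{defn}\label{d.nas}
A polynomially convex compact set $Y\subset\cx^n$ {\it has no analytic structure} if every Gleason part of the
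algebra $P(Y)$ is a single point, and every bounded point derivation on $P(Y)$ is zero.
\end{defn}

Such a set contains no analytic disc, i.e., no image of a nonconstant holomorphic map of the unit disc.
By a {\it Runge domain} we mean a connected open set which contains the hull of each of its compact subsets; it is then
pseudoconvex. We can now state the main theorem.

\begin{theorem}\label{t.main}
Let $n\ge2$, and let $E^+$, $E^-$ be disjoint nonempty compact sets in $\cx^n$ whose union is polynomially convex.
Then there exist disjoint Runge domains $\Omega^+\supset E^+$ and $\Omega^-\supset E^-$ such that the set
$X=\cx^n\setminus(\Omega^+\cup\Omega^-)$ has the following properties:
\begin{itemize}
\item[(i)] $X=\partial\Omega^+=\partial\Omega^-$;
\item[(ii)] for every polynomially convex compact set $Q\subset\cx^n$, the set $X\cap Q$ is polynomially convex and has
no analytic structure.
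\end{itemize}
\end{theorem}

So $X$ separates $\cx^n$, is pseudoconvex from both sides and is exhausted by polynomially convex sets, exactly
like a real hyperplane, and yet it contains no analytic disc. In particular, the graph hypothesis in the theorems of
Shcherbina and Chirka cannot be replaced by these properties.

Write $\B(R)$ for the open ball of radius $R$ about the origin in $\cx^n$, and $\B=\B(1)$. Let
$\Lambda_\varphi$ be the Hausdorff measure associated with a gauge function $\varphi$. The trace of $X$ on a sphere
gives the cycles announced above.

\begin{theorem}\label{t.hull}
Let $n\ge 2$ and $0<\e<1$, and let $\varphi$ be a gauge function with $\varphi(r)=o(r^{2n-2})$ as $r\to0$. There exists a compact
set $K\subset\partial\B\cap\{|\Im z_1|<\e\}$ such that
\begin{itemize}
\item[(i)] $K$ separates the caps $\{\Im z_1\ge\e\}$ and $\{\Im z_1\le-\e\}$ of the sphere $\partial\B$, so that
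$\check H^{2n-2}(K,\cx)\neq0$;
\item[(ii)] $\widehat K$ coincides with the rationally convex hull of $K$, separates $\B$, and has topological dimension $2n-1$;
\item[(iii)] $\widehat K$ has no analytic structure;
\item[(iv)] $\Lambda_\varphi(K)=0$.
\end{itemize}
\end{theorem}

The dimension in (ii) is the largest possible, because a subset of $\cx^n$ of dimension $2n$ has interior points.
By (iv), the set $K$ may be chosen of Hausdorff dimension $2n-2$, the same as that of the equator which it replaces.
We know of no earlier example of a polynomially convex set of dimension $2n-1$ without analytic discs, nor of a compact set
$K\subset\cx^2$ with $\check H^2(K,\cx)\ne0$ whose hull has no discs. For $n=2$ the hull in Theorem~\ref{t.hull} also has the property
asked for by Izzo~\cite{I2}, namely that it is a nontrivial hull in $\cx^2$ all of whose points are one-point Gleason parts.

Theorem~\ref{t.hull} leads to a complete answer to the question with which we began.

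\begin{cor}\label{c.degree}
Let $n\ge2$ and $n\le d\le 2n-1$. The following are equivalent:
\begin{itemize}
\item[(a)] $d\le 2n-2$;
\item[(b)] there is a compact set $K\subset\cx^n$ with $\check H^d(K,\cx)\ne0$ such that $\widehat K$ has no analytic structure;
\item[(c)] there is a compact set $K\subset\cx^n$ with $\check H^d(K,\cx)\ne0$ such that $\widehat K$ contains no analytic disc.
\end{itemize}
\end{cor}

Our sets $K$ are cycles in the sense of \v Cech cohomology, and we do not claim that they are manifolds. Whether the hull of every
topologically embedded closed surface in $\cx^2$ contains an analytic disc is not decided here.

The principle that bounded roots or logarithms destroy Gleason parts and point derivations goes back to Cole~\cite{Co}, and it underlies~\cite{CGI}.
The familiar ways of obtaining roots of a function $g$ are to pass to a branched covering, or to keep the hull away from the zeros of $g$.
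However, a set which separates $E^+$ from $E^-$ has to meet every connected complex hypersurface which joins them.
What we do instead is twist a Levi-flat hypersurface around $\{g=0\}$ like a helicoid. On the twisted hypersurface
$g$ still has zeros, but it is the average of two exponentials whose size is comparable with $|g|$, up to a small error.
This is Proposition~\ref{p.twist}.

\section{Background}\label{s.back}

\subsection{Hulls}
General references for this subsection and the next are \cite{Ga} and~\cite{St}. For a compact set $K\subset\cx^n$ the hull $\widehat K$ consists
of the points $p$ such that $|f(p)|\le\max_K|f|$ for all holomorphic polynomials $f$. The rationally convex hull of $K$
consists of the points $p$ such that every polynomial vanishing at $p$ has a zero on $K$. It is contained in $\widehat K$.
The uniform closure of the polynomials on $K$ is denoted by $P(K)$.

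Let $Y$ be polynomially convex. Then $Y$ is the maximal ideal space of $P(Y)$, and by the Oka--Weil theorem $P(Y)$ contains
every function holomorphic near $Y$. As a consequence, subsets of $Y$ which are both open and closed in $Y$ are polynomially convex.
If $F$ is an entire function and $T\subset\cx$ is a compact set with connected complement, then $Y\cap F^{-1}(T)$ is polynomially
convex. In particular, for $t>0$ the sets
\begin{equation}\label{e.slabs}
\overline{\B(R)}\cap\{|\Im F|\le t\}\qquad\text{and}\qquad \overline{\B(R)}\cap\{|\Im F|\ge t\}
\end{equation}
are polynomially convex. Intersections of polynomially convex compact sets are polynomially convex.

To make our domains connected we use a theorem of Stolzenberg~\cite{S2}:

\medskip

{\it Let $Y\subset\cx^n$ be a polynomially convex compact set, and let $\Gamma$ be a finite union of smooth compact arcs.
If the restriction map $\check H^1(Y\cup\Gamma,\mathbb Z)\to\check H^1(Y,\mathbb Z)$ is injective, then $Y\cup\Gamma$ is polynomially convex.}

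\subsection{Gleason parts and point derivations}
Let $Y$ be polynomially convex. Two points $p,q\in Y$ belong to the same {\it Gleason part} of $P(Y)$ if there is a constant $c\ge1$ such that
\begin{equation}\label{e.harnack}
c^{-1}\Re u(q)\le \Re u(p)\le c\,\Re u(q)
\end{equation}
for all $u\in P(Y)$ with $\Re u>0$ on $Y$. Equivalent definitions are given in \cite[Ch.~VI]{Ga}. By Harnack's inequality,
an analytic disc in $Y$ lies in a single part.

A {\it bounded point derivation} at $p\in Y$ is a bounded linear functional $D$ on $P(Y)$ such that
$D(fg)=f(p)Dg+g(p)Df$. It annihilates the constants and satisfies $D(e^h)=e^{h(p)}Dh$. If $u\in P(Y)$ and $\Re u>0$ on $Y$, then
\begin{equation}\label{e.schwarz}
|Du|\le 2\|D\|\,\Re u(p).
\end{equation}
Indeed, the function $v=(u-u(p))/(u+\overline{u(p)})$ belongs to $P(Y)$ and has norm at most one, while $Dv=Du/(2\Re u(p))$.

\section{Two Runge domains with a common boundary: proof of Theorem~\ref{t.main}}

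\subsection{Reduction to a splitting property}

We first isolate the property of a set which will rule out analytic structure. Its advantage is that it passes to subsets.

\begin{defn}\label{d.split}
Let $Y\subset\cx^n$ be compact and $\delta>0$. A {\it $\delta$-splitting} of a polynomial $g$ on $Y$ is a pair of functions
$h_+,h_-\in P(Y)$ such that
\begin{equation}\label{e.split}
e^{h_+}+e^{h_-}=2g,\qquad \tfrac14|g|\le |e^{h_\pm}|\le 9|g|+\delta\qquad\text{on }Y.
\end{equation}
\end{defn}

Let $\mathcal A$ be the countable set of complex affine functions on $\cx^n$ with coefficients in $\mathbb Q+i\mathbb Q$.

\begin{lemma}\label{l.crit}
Let $Y$ be a polynomially convex compact set on which every $g\in\mathcal A$ has a $\delta$-splitting for every $\delta>0$. Then $Y$ has no analytic structure.
\end{lemma}

\begin{proof}
Let $p\in Y$, and let $\ell$ be a complex affine function with $\ell(p)=0$. Take $g_k\in\mathcal A$ converging to $\ell$ uniformly on $Y$,
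and let $h_{k,\pm}$ be a $(1/k)$-splitting of $g_k$ on $Y$. By \eqref{e.split} there is a constant $A$ such that $|e^{h_{k,\pm}}|<A$ on $Y$ for all $k$, and
$$
t_{k,\pm}:=|e^{h_{k,\pm}(p)}|\le 9|g_k(p)|+1/k\longrightarrow 0 .
$$
The functions $u_{k,\pm}=\log A-h_{k,\pm}\in P(Y)$ have positive real part, and
$$
\Re u_{k,\pm}(p)=\log(A/t_{k,\pm})\longrightarrow\infty .
$$

Given $q\in Y\setminus\{p\}$, choose $\ell$ with $\ell(q)=1$. The lower bound in \eqref{e.split} gives, for large $k$,
$$
\Re u_{k,+}(q)\le\log\frac{4A}{|g_k(q)|}\le \log 8A .
$$
Hence \eqref{e.harnack} fails for every $c$, and $p$ and $q$ lie in different parts.

Now let $D$ be a bounded point derivation at $p$, and let $\ell$ be any affine function vanishing at $p$. By \eqref{e.schwarz},
$$
|D(e^{h_{k,\pm}})|=t_{k,\pm}\,|Du_{k,\pm}|\le 2\|D\|\,t_{k,\pm}\log(A/t_{k,\pm})\longrightarrow0 .
$$
The identity in \eqref{e.split} then shows that $D\ell=\lim Dg_k=0$. So $D$ annihilates all affine functions, hence all polynomials, and $D=0$.
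\end{proof}

Call $(E^+,E^-)$ an {\it admissible pair} if $E^+$ and $E^-$ are disjoint nonempty compact sets in $\cx^n$ with polynomially convex union.
The heart of the construction is that an admissible pair can be separated by a slab on which a prescribed polynomial splits.

\begin{prop}\label{p.twist}
Let $(E^+,E^-)$ be an admissible pair contained in $\B(R)$, let $g$ be a polynomial, and let $\delta>0$. There exists an entire function $G$ such that
\begin{itemize}
\item[(i)] $\pm\Im G\ge 3/4$ on $E^\pm$;
\item[(ii)] $g$ has a $\delta$-splitting on $S=\overline{\B(R)}\cap\{|\Im G|\le1/4\}$.
\end{itemize}
\end{prop}

It matters that the constants $1/4$ and $9$ in \eqref{e.split} do not depend on the pair. We will apply the proposition
to pairs which fill more and more of the space.

\subsection{Proof of Proposition~\ref{p.twist}}

The function equal to $\pm2i$ near $E^\pm$ is holomorphic near the polynomially convex set $E^+\cup E^-$. The Oka--Weil theorem
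therefore gives a polynomial $F$ with $\pm\Im F\ge1$ on $E^\pm$. Fix $M>1$ such that $|F|\le M$ and $|g|\le M$ on $\overline{\B(R)}$, and put
$$
T_0=\{\zeta\in\cx:\ |\zeta|\le M,\ |\Im\zeta|\le\tfrac12\},\qquad
T_1=\{\zeta\in\cx:\ |\zeta|\le M,\ |\Im\zeta|\ge1\}.
$$
These sets are disjoint, and their union has connected complement. By Runge's theorem there is a polynomial $\beta$ in one variable with
\begin{equation}\label{e.beta}
|e^{\beta}|\ge \frac2\delta\quad\text{on }T_0,\qquad |e^\beta|\le\frac1{4M}\quad\text{on }T_1 .
\end{equation}
Define
$$
b=e^{\beta\circ F},\qquad G=F+b\,g .
$$

\medskip

{\it Step 1. Position of the slab.} At the points of $\overline{\B(R)}$ where $|\Im F|\ge1$ we have $|bg|\le1/4$ by \eqref{e.beta}.
So $\pm\Im G\ge3/4$ on $\overline{\B(R)}\cap\{\pm\Im F\ge1\}$. This proves (i), and it also shows that $|\Im F|<1$ on $S$. Therefore
$|\Im(bg)|=|\Im G-\Im F|\le5/4$ on $S$, and
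\begin{equation}\label{e.half}
\pm\Im(bg\pm2i)\ge \tfrac34\qquad\text{on }S .
\end{equation}

\medskip

{\it Step 2. The splitting.} In view of \eqref{e.half}, the principal branch of the logarithm defines functions
$$
h_\pm=\log(bg\pm2i)-\beta\circ F
$$
which are holomorphic near $S$. They belong to $P(S)$, since $S$ is polynomially convex by~\eqref{e.slabs}. We have
$$
e^{h_\pm}=\frac{bg\pm 2i}{b}=g\pm\frac{2i}{b},
$$
so that $e^{h_+}+e^{h_-}=2g$.

\medskip

{\it Step 3. The estimates.} Consider a point of $S$. If $|\Im F|\le1/2$ at this point, then $2/|b|\le\delta$ by \eqref{e.beta}.
If $|\Im F|>1/2$, then
$$
|bg|\ge|\Im F|-|\Im G|\ge\tfrac14 ,
$$
and so $2/|b|\le8|g|$. In both cases $|e^{h_\pm}|\le|g|+2/|b|\le9|g|+\delta$.

For the lower bound, \eqref{e.half} and the triangle inequality give
$$
|bg\pm2i|\ge\max\{\tfrac34,\ |bg|-2\}\ge\tfrac14|bg| ,
$$
as one sees by treating the cases $|bg|\le3$ and $|bg|\ge3$ separately. Dividing by $|b|$ we get $|e^{h_\pm}|\ge|g|/4$.
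The proposition is proved. \qed

\begin{rem}
The set $\{\Im G=0\}$ is the preimage under the map $(g,F)$ of the Levi-flat hypersurface
$$
\{(z,w)\in\cx^2:\ \Im(w+e^{\beta(w)}z)=0\}.
$$
For fixed $w$ its slice is a real line in the $z$-plane, whose direction is determined by $\Im\beta(w)$. When $w\in T_0$ the line passes very close to $z=0$,
and when $w\in T_1$ it misses the disc $\{|z|\le M\}$. This is the helicoid mentioned in the introduction.
\end{rem}

\subsection{Joining the components}

The two sides of a slab need not be connected. This is repaired by adding arcs outside the ball.

\begin{lemma}\label{l.connect}
Let $n\ge2$, let $G$ be an entire function and $t>0$, and suppose that the sets
$L^\pm=\overline{\B(R)}\cap\{\pm\Im G\ge t\}$ are nonempty. Then there is an admissible pair $(E^+,E^-)$ of connected sets with $L^\pm\subset E^\pm$.
\end{lemma}

\begin{proof}
The union $L=L^+\cup L^-$ is polynomially convex by \eqref{e.slabs}. It is compact and semianalytic, so it has finitely many connected components~\cite{BM}.
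Each of them meets $\partial\B(R)$. Indeed, for $p\in L\cap\B(R)$, an irreducible component through $p$ of the analytic set
$\B(R)\cap\{G=G(p)\}$ is a connected subset of $L$ of positive dimension. It cannot be compact, so its closure meets the sphere.

Choose a point of $\partial\B(R)$ in each component of $L^+$, and call these points $a_1,\dots,a_m$. Join $a_j$ to $a_{j+1}$, $1\le j<m$, by a smooth arc which lies outside
$\overline{\B(R)}$ except for its endpoints, and let $\Gamma^+$ be the union of these arcs. Define $\Gamma^-$ in the same way from $L^-$.
The exterior of the ball is connected and has real dimension at least four, so all the arcs can be taken disjoint apart from their common endpoints.
The sets $E^\pm=L^\pm\cup\Gamma^\pm$ are then connected and disjoint.

Let $E=E^+\cup E^-$, and consider the exact sequence with integer coefficients
$$
\check H^0(L)\longrightarrow\check H^1(E,L)\longrightarrow\check H^1(E)\longrightarrow\check H^1(L).
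$$
The group $\check H^1(E,L)$ is free with one generator for each arc. The first map sends a locally constant function on $L$ to its increments between the
endpoints of the arcs. It is onto, because the arcs connect the components of $L$ in two chains. Hence the last map is injective, and
$E$ is polynomially convex by Stolzenberg's theorem.
\end{proof}

\subsection{Construction of the domains}\label{s.constr}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $(g_k)_{k\ge1}$ be a sequence in which every element of $\mathcal A$ occurs infinitely often. Starting with $E_0^\pm=E^\pm$ and $R_0=1$,
we define admissible pairs $(E_k^+,E_k^-)$ by induction.

Given $(E_{k-1}^+,E_{k-1}^-)$, choose $R_k\ge R_{k-1}+1$ such that $\B(R_k)$ contains this pair. Note that $R_k\ge k+1$.
Apply Proposition~\ref{p.twist} with $R=R_k$, $g=g_k$ and $\delta=1/k$. It yields an entire function $G_k$, which is nonconstant by part (i) of the proposition.
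For a number $t_k\in(0,1/4]$ put
$$
S_k=\overline{\B(R_k)}\cap\{|\Im G_k|\le t_k\},\qquad L_k^\pm=\overline{\B(R_k)}\cap\{\pm\Im G_k\ge t_k\}.
$$
We take $t_k$ so small that
\begin{equation}\label{e.dense}
\operatorname{dist}(p,L_k^\pm)\le 1/k\qquad\text{for all }p\in S_k\cap\overline{\B(k)} .
\end{equation}
Every sufficiently small $t_k$ has this property. To see this, consider the two continuous functions
$p\mapsto\max_{|z-p|\le1/k}(\pm\Im G_k(z))$. By the open mapping theorem they are positive on the compact set
$\overline{\B(k)}\cap\{\Im G_k=0\}$. So they exceed some $c>0$ on a neighbourhood of this set, and it suffices that $t_k\le c$ and that $S_k\cap\overline{\B(k)}$ lie in this neighbourhood.

Finally, let $(E_k^+,E_k^-)$ be an admissible pair of connected sets containing $L_k^\pm$, as provided by Lemma~\ref{l.connect}.
Since $\pm\Im G_k\ge3/4$ on $E_{k-1}^\pm\subset\B(R_k)$, we have
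\begin{equation}\label{e.nested}
E_{k-1}^\pm\subset\operatorname{int}L_k^\pm\subset\operatorname{int}E_k^\pm,\qquad S_k\cap E_{k-1}^\pm=\varnothing .
\end{equation}

Now set
$$
\Omega^\pm=\bigcup_{k\ge0}E_k^\pm,\qquad X=\cx^n\setminus(\Omega^+\cup\Omega^-).
$$
By \eqref{e.nested} the sets $\Omega^\pm$ are open, connected and disjoint. A compact subset of $\Omega^\pm$ lies in some $E_k^\pm$, and this set is
polynomially convex because it is open and closed in $E_k^+\cup E_k^-$. Hence $\Omega^\pm$ are Runge domains.

The ball $\overline{\B(R_k)}$ is the union of $S_k$, $L_k^+$ and $L_k^-$, and both $X$ and $S_{k+1}$ miss $L_k^\pm$. Thus
\begin{equation}\label{e.inslab}
X\cap\overline{\B(R_k)}\subset S_k,\qquad S_{k+1}\cap\overline{\B(R_k)}\subset S_k .
\end{equation}
Conversely, by \eqref{e.nested} a point which belongs to $S_k$ for all large $k$ belongs to $X$. It follows that for every compact set $Q\subset\overline{\B(R_j)}$
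\begin{equation}\label{e.inter}
X\cap Q=\bigcap_{k\ge j}(S_k\cap Q),
\end{equation}
where $j\ge 1$ and the sets on the right decrease.

By \eqref{e.dense} and \eqref{e.inslab}, every point of $X$ lies in the closures of both $\Omega^+$ and $\Omega^-$. On the other hand, the boundaries of these
disjoint open sets meet neither of them, and so lie in $X$. This proves (i).

If $Q$ is polynomially convex, then so is $X\cap Q$, by \eqref{e.slabs} and \eqref{e.inter}. Given $g\in\mathcal A$ and $\delta>0$, pick $k$ with
$g_k=g$, $1/k\le\delta$ and $Q\subset\B(R_k)$. The splitting of $g_k$ furnished by Proposition~\ref{p.twist} restricts to a $\delta$-splitting
of $g$ on $X\cap Q\subset S_k$. Lemma~\ref{l.crit} now gives~(ii).
\end{proof}

\section{Hulls of cycles: proof of Theorem~\ref{t.hull} and Corollary~\ref{c.degree}}

\subsection{Cycles of codimension two}

Although $X$ contains no analytic discs, it retains the maximum principle from the slabs which define it.

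\begin{lemma}\label{l.max}
Let $X$ be the set constructed in Section~\ref{s.constr}, and let $U\subset\cx^n$ be a bounded open set with polynomially convex closure.
Then the polynomially convex hull and the rationally convex hull of $X\cap\partial U$ are both equal to $X\cap\overline U$.
\end{lemma}

\begin{proof}
The set $X\cap\overline U$ is polynomially convex, so it contains both hulls. It remains to show that a polynomial $f$ which vanishes at a point
$p\in X\cap U$ has a zero on $X\cap\partial U$.

Suppose that it has none. By \eqref{e.inter} there is a $k$ with $\overline U\subset\B(R_k)$ such that $f$ has no zeros on $S_k\cap\partial U$. Let $Z$ be an
irreducible component through $p$ of the analytic set $U\cap\{f=0\}$. Then $Z\cap S_k$ is compact, and $Z$ has positive dimension because $n\ge2$.
Since $p\in S_k$, the set
$$
Z_0=\{z\in Z:\ \Im G_k(z)=\Im G_k(p)\}
$$
is a nonempty closed subset of $Z\cap S_k$, and so is compact. If $G_k$ is constant on $Z$, then $Z=Z_0$ is a compact analytic set of positive dimension, which is impossible.
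Otherwise $G_k|_Z$ is an open map, and then $\Re G_k$ cannot attain a maximum on $Z_0$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.hull}]
The sets $E^\pm=\overline\B\cap\{\pm\Im z_1\ge\e\}$ form an admissible pair by \eqref{e.slabs}. We run the construction of Section~\ref{s.constr} for this pair,
with one more restriction on the numbers $t_k$.

The function $\Im G_k$ is real analytic on $\partial\B$ and does not vanish identically there. Its zero set in $\partial\B$ therefore has finite
$(2n-2)$-dimensional Hausdorff measure, and hence zero $\Lambda_\varphi$-measure. Cover this zero set by open sets of diameters $r_j<1/k$ with $\sum_j\varphi(r_j)<1/k$.
We require $t_k$ to be so small that these open sets cover $S_k\cap\partial\B$.

Put $K=X\cap\partial\B$. Then (iv) follows from \eqref{e.inslab}. The complement of $K$ in the sphere is the union of the disjoint relatively open sets $\Omega^\pm\cap\partial\B$,
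which contain the two caps. So $K\subset\{|\Im z_1|<\e\}$ and $K$ separates the caps. By Alexander duality $\check H^{2n-2}(K,\cx)\ne0$. This proves (i).

By Lemma~\ref{l.max} both hulls of $K$ are equal to $X\cap\overline\B$, and (iii) follows from Theorem~\ref{t.main}. This set separates $\B$, since both $\Omega^+$ and $\Omega^-$ meet $\B$.
It has no interior points, since it lies in the boundary of an open set. A set which separates a domain in $\rl^{2n}$ has dimension at least $2n-1$,
and a set without interior points has dimension at most $2n-1$, see \cite[Ch.~IV]{HW}. This proves (ii).
\end{proof}

\begin{rem}
For $n=2$ the hull $\widehat K$ lies in the boundary of the pseudoconvex domain $\Omega^+$. Thus the conclusion of the theorem from \cite{NRS} quoted in the introduction
can fail without the subgraph hypothesis, even for a Runge domain which is the interior of its closure and whose exterior is also a Runge domain.
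\end{rem}

\subsection{Cycles of lower dimension}

The remaining degrees are obtained by taking products with real cubes. All cohomology groups below have complex coefficients.

\begin{proof}[Proof of Corollary~\ref{c.degree}]
Clearly (b) implies (c). If $\check H^{2n-1}(K)\ne0$, then by Alexander duality $\cx^n\setminus K$ has a bounded component, and this component lies in $\widehat K$
by the maximum principle. So (c) implies (a).

Assume (a), and put $m=d-n+2$ and $j=n-m$. Then $2\le m\le n$ and $d=2m-2+j$. Let $K_0\subset\cx^m$ be given by Theorem~\ref{t.hull}, and let $Y_0=\widehat{K_0}$.
If $j=0$ we take $K=K_0$. Otherwise let $I=[-1,1]^j\subset\rl^j\subset\cx^j$, let $\partial I$ be its boundary in $\rl^j$, and set
$$
Y=Y_0\times I,\qquad K=(K_0\times I)\cup(Y_0\times\partial I).
$$
The set $Y$ is polynomially convex and is the hull of $K_0\times I$. Hence $\widehat K=Y$.

The algebra $P(Y)$ contains the pull-backs of $P(Y_0)$ and of $P(I)=C(I)$. If two points lie in the same part of $P(Y)$, then
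by \eqref{e.harnack} their projections lie in the same part of each of these two algebras. So the points coincide. A bounded point derivation on $P(Y)$ restricts to bounded
point derivations on the two subalgebras, and both restrictions are zero. It therefore annihilates the coordinate functions and is zero. Thus $Y$ has no analytic structure.

Since $2m-2\ge m$, we have $\check H^{2m-2}(Y_0)=0$ by \eqref{e.browder}. The nonzero group $\check H^{2m-2}(K_0)$ therefore injects into $\check H^{2m-1}(Y_0,K_0)$.
As $(Y,K)=(Y_0,K_0)\times(I,\partial I)$, we obtain
$$
\check H^{d+1}(Y,K)\cong\check H^{2m-1}(Y_0,K_0)\ne0 .
$$
Finally, $\check H^{d+1}(Y)=0$ by \eqref{e.browder}, so $\check H^d(K)$ maps onto $\check H^{d+1}(Y,K)$. Hence $\check H^d(K)\ne0$, and (b) holds.
\end{proof}

\end{document}
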